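\documentclass[abstract=true,DIV=14]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\fO}{\mathcal{O}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Pattern-avoiding permutations: arbitrary powers in compact space, and the limits of succinctness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozma and Opler showed that a size-$n$ permutation $\tau$ avoiding a fixed pattern $\pi$ can be stored in $\fO(n\lg s_\pi)$ bits with constant-time access to $\tau$ and $\tau^{-1}$, where $s_\pi$ is the Stanley--Wilf limit. They asked whether arbitrary powers $\tau^k(i)$ can be supported as well, and whether the space can be made succinct.

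We strengthen their theorem. For all $\pi$ and $n$, with $\pi$ no longer fixed, our data structure is within a constant factor of the information-theoretic minimum and is built in $\fO(n)$ time. It evaluates $\tau$ and $\tau^{-1}$ in $\fO(1)$ time and every power in $\fO(\lg^\varepsilon n)$ time. Constant time for powers is impossible in compact space, for every pattern of size at least three. For fixed $\pi$ and $\Theta(\beta n)$ bits, where $(\lg\lg n)^{1+\varepsilon}\le\beta\le\lg n$, the optimal time is $\Theta(\lg\lg n/\lg\beta)$.

We answer the second question negatively for finite sets of patterns. For every $t$ there is a finite set $\Pi$, defining a sum-closed class, for which answering $\tau(i)$ with $t$ probes requires $n\lg s_\Pi+\Omega(n)$ bits. For a single pattern, succinctness remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A permutation $\tau$ \emph{contains} a pattern $\pi$ if some subsequence of $\tau$ has the same relative order as $\pi$, and it \emph{avoids} $\pi$ otherwise. We write $\Av_n(\pi)$ for the permutations of size $n$ that avoid $\pi$, and $\Av_n(\Pi)$ for those that avoid every member of a set $\Pi$. By the Marcus--Tardos theorem~\cite{MT}, the \emph{Stanley--Wilf limit} $s_\pi=\lim|\Av_n(\pi)|^{1/n}$ is finite. Hence $n\lg s_\pi$ bits are enough to describe a $\pi$-avoiding permutation. This paper studies the following question.

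\smallskip
\qquad\emph{Which queries can be answered quickly in about this much space?}
\smallskip

A representation is \emph{compact} if its size is optimal up to a constant factor, and \emph{succinct} if it is optimal up to a lower order term. Kozma and Opler~\cite{KO} gave a compact representation for every fixed $\pi$. It takes $2n\lg s_\pi+o(n)$ bits, is built in $\fO(n\lg s_\pi)$ time, and returns $\tau(i)$ and $\tau^{-1}(i)$ in a constant time that does not depend on $\pi$. Extending work on separable permutations~\cite{CJKS}, they also obtained succinct representations for supermultiplicative classes of bounded treewidth. They posed two questions about their main theorem: whether it extends to power queries $\tau^k(i)$, and whether it can be made succinct.

For unrestricted permutations, powers are as cheap as inverses, since one can store the cycle notation~\cite{MRRR}. However, the cycle notation need not compress as $\tau$ does (see~\cite{BN}). The known alternative is to sample the cycles~\cite{BCGNN}, which together with~\cite{KO} gives $\fO(\lg n)$ time in compact space. Our main result is the following. Throughout, patterns have size at least three, as smaller ones are trivial.

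\begin{theorem}\label{thm:main}
Let $\varepsilon>0$. For all $\pi$ and $n$, any $\tau\in\Av_n(\pi)$ can be represented in $\fO(\lg|\Av_n(\pi)|)\subseteq\fO(n\lg s_\pi)$ bits, so that $\tau(i)$ and $\tau^{-1}(i)$ take $\fO(1)$ time and $\tau^k(i)$ takes $\fO(\lg^\varepsilon n)$ time for every integer $k$. The representation is built from $\tau$ alone in $\fO(n)$ time. The hidden constants depend only on $\varepsilon$.
\end{theorem}

Besides adding powers, Theorem~\ref{thm:main} removes the assumption that $\pi$ is fixed, and it removes the dependence on $\pi$ from the construction time. We do not optimize the leading constant of the space bound. We work in the Word RAM with $\Theta(\lg n)$-bit words, where $\tau$ is given as an array of integers and $k$ fits in $\fO(1)$ words. The theorem is the case $R=\lceil1/\varepsilon\rceil$ of part (a) below.

\begin{theorem}\label{thm:trade}
Let $\tau\in\Av_n(\pi)$ and let $1\le R\le\lg\lg n$ be an integer. With absolute hidden constants, $\tau$ can be represented
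\begin{enumerate}[(a)]
\item in $\fO(R\cdot\lg|\Av_n(\pi)|)$ bits, with time $\fO(1)$ for $\tau^{\pm1}(i)$, time $\fO(R\lg^{1/R}n)$ for $\tau^k(i)$, and construction time $\fO(Rn)$;
\item in $\fO(R\lg^{1/R}n\cdot\lg|\Av_n(\pi)|)$ bits, with time $\fO(R)$ for $\tau^k(i)$.
\end{enumerate}
\end{theorem}

One would like constant time in compact space. No pattern allows this. Our lower bounds hold for deterministic data structures in the cell-probe model with $\Theta(\lg n)$-bit cells.

\begin{theorem}\label{thm:powlb}
Let $\pi$ be any pattern, let $n$ be a power of two, and let $\beta\ge1$. A data structure for $\Av_n(\pi)$ with $\beta n$ bits needs $\Omega(\lg\lg n/\lg(\beta\lg\lg n))$ probes for $\tau^k(i)$ queries, already for $k=\lfloor\frac12\lg n\rfloor$.
\end{theorem}

For fixed $\pi$ and $(\lg\lg n)^{1+\varepsilon}\le\beta\le\lg n$, Theorem~\ref{thm:trade}(b) with $R=\Theta(\lg\lg n/\lg\beta)$ matches this bound in $\fO(\beta n)$ bits.

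Our last result concerns succinctness. We write $s_\Pi=\lim|\Av_n(\Pi)|^{1/n}$.

\begin{theorem}\label{thm:succ}
For every $t$ there are a finite set $\Pi$ of patterns and an $\varepsilon>0$ with the following properties. The class $\Av(\Pi)$ is closed under direct sums. For all sufficiently large $n$, every data structure for $\Av_n(\Pi)$ that answers $\tau(i)$ with $t$ probes uses at least $(\lg s_\Pi+\varepsilon)n$ bits.
\end{theorem}

Thus, for finitely many avoided patterns, there is no succinct version of the Kozma--Opler theorem with a query time independent of the patterns, even without inverse queries. Sum-closed classes are supermultiplicative, so the treewidth hypothesis in their succinct result cannot simply be dropped.

\paragraph{Powers and suffix arrays.}
Suffix array access amounts to power queries on a permutation with few increasing runs. The trade-offs of Theorem~\ref{thm:trade} are those of Grossi and Vitter~\cite{GV} and Rao~\cite{Rao} for compressed suffix arrays, and we use their sampling hierarchy. The new point is that pattern avoidance alone makes every level of the hierarchy small. The bound in Theorem~\ref{thm:powlb} was proved for suffix arrays by Kempa and Kociumaka~\cite{KK}, through the ball inheritance problem (see also~\cite{GL}). What Theorem~\ref{thm:powlb} adds is that it covers every pattern. We give a direct proof based on publishing and sampling cells~\cite{PV,PTW}.

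\paragraph{Overview of the techniques.}
For the upper bounds we replace the balanced decomposition of~\cite{KO} by plain dyadic grids and quadtrees. Counting non-empty cells over all dyadic scales goes back to Klazar~\cite{Kla} and is also used in~\cite{HRR}. Our structural lemma shows that $\tau^k$, restricted to a sample of density $1/k$, still clusters in these grids.

For Theorem~\ref{thm:succ} we encode a Tanner code~\cite{Tan} in a permutation. Error-correcting codes are a known source of redundancy lower bounds~\cite{GM}. The obstacle here is that permutation classes are hereditary: deleting points removes parity checks, and the unconstrained permutations could outnumber the encoded ones. We inflate every point by an arbitrary large permutation and interleave the results, which makes deletions costly in entropy. The code then carries only a tiny part of the total entropy. Shearer's inequality~\cite{CGFS} shows that it forces redundancy all the same.

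\paragraph{Open questions.}
We do not settle succinctness for a single pattern. Our set $\Pi$ also depends on $t$, and we do not know one finite set that defeats all constants. In compact space, the time for powers lies between $\Omega(\lg\lg n/\lg\lg\lg n)$ and $\fO(\lg^\varepsilon n)$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Permutations.}
We let $[n]=\{0,\dots,n-1\}$, view $\tau$ as the set of \emph{points} $(i,\tau(i))$ with $i\in[n]$, and assume that $n$ exceeds a suitable absolute constant. The \emph{direct sum} of two permutations puts the second above and to the right of the first. A set of points is \emph{connected} if its inversion graph is connected. Every permutation is the direct sum of its connected components. The \emph{inflation} $\sigma[\alpha_1,\dots,\alpha_m]$ replaces the $j$-th point of $\sigma$ by a small copy of $\alpha_j$, called the $j$-th \emph{part}.

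If all patterns in $\Pi$ are connected, then $\Av(\Pi)$ is closed under direct sums. In this case $|\Av_n(\Pi)|$ is supermultiplicative, the limit $s_\Pi$ exists, and $|\Av_n(\Pi)|\le s_\Pi^n$~\cite{Arr}. These counting facts hold for any single pattern, since either it or its reverse is connected.

\paragraph{Grids and density.}
Let $\lambda=\lceil\lg n\rceil$. For $0\le j\le\lambda$, cut both axes into intervals of length $2^j$, the last one possibly shorter. This gives $N_j=\lceil n/2^j\rceil\le2n/2^j$ vertical \emph{$j$-strips} and equally many horizontal ones. They intersect in \emph{$j$-cells}. Let $M_j$ be the number of $j$-cells that contain a point of $\tau$, and put
\[
c=\max_j M_j/N_j\ge1,\qquad h=\lg(2c).
\]
These values are the same for $\tau$ and $\tau^{-1}$. The next lemma is in the spirit of Cibulka's comparison of extremal and enumerative limits~\cite{Cib}, but it applies to every $n$.

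\begin{lemma}\label{lem:density}
If $\tau\in\Av_n(\pi)$, then $nh=\fO(\lg|\Av_n(\pi)|)$.
\end{lemma}
\begin{proof}
Let $j$ attain the maximum and let $N=N_j\le n$. Pick one point from each of the $cN$ non-empty $j$-cells. These points have at least $c^N$ subsets of size $N$. Such a subset is determined by its pattern and by its numbers of points in the vertical and in the horizontal strips. Each of the two count vectors has at most $4^N$ values, so $|\Av_N(\pi)|\ge(c/16)^N$. If $c\ge16$, supermultiplicativity gives $\lg|\Av_n(\pi)|\ge\frac n2\lg(c/16)$. Also $|\Av_n(\pi)|\ge2^{n-1}$, since $|\pi|\ge3$. The two bounds imply the lemma.
\end{proof}

\paragraph{Data structuring tools.}
We use the following standard tools (see~\cite{Nav}).
\begin{itemize}
\item A \emph{bitvector} of length $n$ supports rank and select in $\fO(1)$ time with $\fO(n)$ bits and construction time.
\item A \emph{record list} holds $m$ strings of $\fO(\lambda)$ bits each and returns any of them, with its length, in $\fO(1)$ time. It concatenates the strings and keeps a full pointer to every $\lambda$-th one and relative pointers to the others. The overhead is $\fO(m\lg\lambda+\lambda)$ bits.
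\item The \emph{Z-order} sorts points by the interleaved bits of their coordinates. Radix sort computes it in $\fO(n)$ time. Every cell is a contiguous range of this order. The least $j$ for which two points share a $j$-cell is found in $\fO(1)$ time from the highest bit in which they differ. In particular, all $M_j$ can be computed in $\fO(n)$ time.
\end{itemize}

\paragraph{Main structural lemma.}
Call $X\subseteq[n]$ \emph{$k$-spaced} if the $k|X|$ elements $\tau^a(i)$, for $i\in X$ and $0\le a<k$, are distinct. For such a set let $P=\{(i,\tau^k(i)):i\in X\}$. For $p\in P$, let $\lev(p)$ be the least $j$ such that the $j$-cell of $p$ contains at least $\lambda^2$ points of $P$. If there is no such $j$, let $\lev(p)=\lambda$.

\begin{lemma}[Clustering]\label{lem:cluster}
For every $k\ge1$ and every $k$-spaced set, $\sum_{p\in P}\lev(p)=\fO\big(nh+\frac nk\lg\lambda\big)$.
\end{lemma}

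The proof is in \S\,\ref{sec:cluster}.

\section{Compact data structure with power queries}\label{sec:ds}

We prove Theorem~\ref{thm:trade}. By Lemma~\ref{lem:density} we may measure space in multiples of $nh$.

\paragraph{A. Jumps.}
For a $k$-spaced set $X$, we store the restriction of $\tau^k$ to $X$ in $\fO(nh+\frac nk\lg\lambda)$ bits, with $\fO(1)$ query time and $\fO(n)$ construction time.

Call the $\lev(p)$-cell of $p\in P$ the \emph{home} of $p$. There are at most $n/\lambda^2$ homes on each level $j<\lambda$, so at most $n/\lambda+1$ in total. We list them with their coordinates, sorted by level and then by vertical strip. A level that has homes satisfies $2^j\ge\lambda^2$. For each vertical strip of each such level we store a pointer to its first home. The list and the pointers take $\fO(n)$ bits.

Let $i\in X$ and let $j$ be the level of its point. The record of $i$ has $2j$ bits. It holds $\tau^k(i)\bmod2^j$ and the index of the point's home among the at most $2^j$ homes in its vertical $j$-strip. We keep the records in a record list, addressed by rank in a bitvector for $X$. Since $|X|\le n/k$, Lemma~\ref{lem:cluster} gives the space bound. A query learns $j$ from the length of the record, looks up the home, and adds the stored offset.

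To build the structure, sort $P$ in Z-order. For each run of $\lambda^2$ consecutive points, compute the least level on which its first and last point share a cell. Then $\lev(p)$ is the minimum over the runs that contain $p$, or $\lambda$ if there are none. All these sliding-window minima take linear time, and radix sort does the rest.

\paragraph{B. Single steps.}
We store $\tau$ in $\fO(nh)$ bits with $\fO(1)$ query time, and $\tau^{-1}$ in the same way. If $c\ge\lambda^{1/4}$, then $\lg\lambda=\fO(h)$ and part A with $k=1$ suffices. Otherwise let $f=\lfloor\frac12\lg\lambda\rfloor$ and $g=\lceil2\lg\lambda\rceil$. Then $M_f=\fO(n/\lambda^{1/4})$ and $M_g=\fO(n/\lambda^{7/4})$. We store three things.
\begin{enumerate}[(i)]
\item For each vertical $g$-strip, an array with the coordinates of its non-empty $g$-cells. This takes $\fO(\lambda M_g)=o(n)$ bits.
\item For each vertical $f$-strip, a record with one entry per non-empty $f$-cell. The entry gives the index of the enclosing $g$-cell in (i) and the vertical offset of the $f$-cell inside it. This takes $\fO(M_f\lg\lambda)=o(n)$ bits.
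\item For each vertical $f$-strip, a record with the quadtrees of its non-empty $f$-cells. A quadtree is written in preorder. Each non-empty $j$-cell with $1\le j\le f$ contributes four bits that mark its non-empty quarters. This takes $o(n)+4\sum_j\min(n,2cn/2^j)=\fO(nh)$ bits.
\end{enumerate}
Every record has $\fO(\sqrt\lambda\lg\lambda)$ bits. The record (iii) and $i\bmod2^f$ determine $\tau(i)\bmod2^f$ and the entry of (ii) that belongs to $i$. We read these two values from a table of size $n^{o(1)}$. Then (ii) and (i) supply the remaining bits of $\tau(i)$.

Radix sort yields (i) and (ii) in $\fO(n)$ time. It also yields, for each vertical $f$-strip, the list of cell indices and offsets of its points. This list has $\fO(\sqrt\lambda\lg\lambda)$ bits, so another table of size $n^{o(1)}$ converts it into the record (iii).

\paragraph{C. Samples.}
Let $B=\lceil\lambda^{1/R}\rceil\ge2$, so that $\lg\lambda\le R\lg B$. The \emph{root} of a cycle is its least element. Let $\len(x)$ be the length of the cycle of $x$, and let $\pos(x)$ be the number of steps from the root to $x$. For $0\le r\le R$ we keep a bitvector for $S_r=\{x:B^r\text{ divides }\pos(x)\}$.

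Cycles longer than $B^R$ contain at most $2n/\lambda$ elements of $S_R$. We list these elements cycle by cycle, in order of $\pos$. For each of them, addressed by rank in a bitvector, we store $\pos$, $\len$ and the place where its cycle starts in the list. A shorter cycle meets $S_R$ only in its root. We mark these roots in a bitvector and write their cycle lengths in unary in another one. Part C takes $\fO(nR)$ bits. Given $y\in S_R$, it returns in $\fO(1)$ time $\pos(y)$, $\len(y)$, and the element of $S_R$ at any given position of the same cycle.

\paragraph{Implementation of $\tau^k(i)$ queries.}
For part (a) of the theorem and $0\le r<R$, let
\[
X_r=\{x\in S_r:\pos(x)+B^r<\len(x)\}.
\]
This set is $B^r$-spaced, and its image under $\tau^{B^r}$ is $B^r$-spaced for $\tau^{-1}$. We store the \emph{forward jump} $\tau^{B^r}$ on $X_r$ and its inverse, the \emph{backward jump}. We use part B for $r=0$ and part A otherwise. The total space is $\fO(nhR+n\lg\lambda/B)=\fO(nhR)$, and the construction takes $\fO(nR)$ time.

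A query starts at $i\in S_0$. For $r=0,\dots,R-1$ it applies backward jumps of length $B^r$ until it reaches $S_{r+1}$. The numbers of jumps are the $R$ lowest base-$B$ digits of $\pos(i)$. Part C now gives $\pos(i)$ and $\len(i)$, and hence the target position $p=(\pos(i)+k)\bmod\len(i)$. It also gives the element at position $B^R\lfloor p/B^R\rfloor$. From there we apply forward jumps for $r=R-1,\dots,0$, as often as the digits of $p$ prescribe. The time is $\fO(BR)$, which proves (a).

For part (b), we store for all $0\le r<R$ and $1\le a<B$ the jump $\tau^{aB^r}$ on the $aB^r$-spaced set $\{x\in S_{r+1}:\pos(x)+aB^r<\len(x)\}$, together with its inverse. We also store the $R$ lowest digits of $\pos(x)$ for every $x$. A query now needs at most one jump per level in each direction. The space is $\fO(nhBR+n\lg\lambda\lg B)=\fO(nhBR)$. \qed

\section{Lower bound for power queries}\label{sec:powlb}

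We prove Theorem~\ref{thm:powlb}. Let $n=2^\ell$ and $L=\lfloor\ell/2\rfloor$. Suppose that every query $x\mapsto\tau^L(x)$ makes exactly $t\ge1$ probes into $S$ cells of total size $\beta n$. We may assume $t\le\lg\ell$ and $\beta\le\ell$, since the claim is trivial otherwise.

\paragraph{The hard inputs.}
Two increasing runs, placed one after the other, avoid $321$. Two decreasing runs avoid $123$. A decreasing run followed by an increasing one avoids $132$ and $231$, and the opposite order avoids $213$ and $312$. So we can fix two directions such that all concatenations of two runs with these directions avoid $\pi$.

View the elements of $[n]$ as $\ell$-bit strings. For $F\colon\{0,1\}^{\ell-1}\to\{0,1\}$ and a leading bit $a$, define
\[
\tau(au)=vb,\qquad b=a+F(v)\bmod2,
\]
where $v=u$ if run $a$ is increasing, and $v$ is the bitwise complement of $u$ otherwise. This permutation consists of two such runs, so it avoids $\pi$. Knowing $\tau$ on $m$ elements reveals at least $m/2$ values of $F$.

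The leading bits of $x,\tau(x),\dots,\tau^{\ell-1}(x)$ do not depend on $F$, and they determine $x$. This has two consequences. First, at most $\sum_{g\le L}2^g\le2\sqrt n$ elements lie on cycles of length at most $L$. Second, for $g\le L$, the elements $x$ and $\tau^g(x)$ determine the whole path between them. Indeed, the appended bits are the last $g$ bits of $\tau^g(x)$, up to complementations that are known from $x$.

Below we describe a decoder that, given a string, outputs values of $F$. We choose $F$ so that no string of any length $b$ makes it output more than $2b+2$ values, all of them correct. Such an $F$ exists, because the fraction of functions that fail is at most $\sum_b2^b2^{-2b-3}<1$.

\paragraph{Windows.}
The \emph{$m$-window} of $x$ is $\{x,\tau(x),\dots,\tau^{m-1}(x)\}$. Let $m\le L$ and $Y\subseteq[n]$. Choose a maximal subset $Y'\subseteq Y$ of elements that lie on cycles longer than $L$ and have pairwise disjoint $m$-windows. By maximality,
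\begin{equation}\label{eq:cover}
\#\{x:\text{the $m$-window of $x$ meets }Y\}\le3m|Y'|+2\sqrt n .
\end{equation}

Let $\gamma>0$ be a small constant. Put $p=\gamma/(\beta t^3)$, $\Lambda=\lceil128t^2/p\rceil$ and $m_j=\lceil\sqrt\ell\rceil(2\Lambda)^j$. We show that $m_t>L$. As $\Lambda=\fO(\beta t^5)$, this proves the theorem. So assume $m_t\le L$.

Let $A_0$ be the set of cells probed by more than $\ell^2$ queries. We build sets of cells $A_0\subseteq\dots\subseteq A_t$, adding at most $2pS$ cells in each step. The addresses and contents of any $A_j$ then take $\fO(\gamma n/t^2)+o(n/t^2)$ bits. Let $Q_j$ be the set of queries whose first $j$ probes lie in $A_j$. Let $u_j$ be the fraction of $x$ whose $m_j$-window misses $Q_j$. We maintain $u_j\le j/(2t)$, which holds for $j=0$.

\paragraph{Few queries are linked.}
Let $j<t$. For $y\in Q_j$, let $\nxt(y)$ be the cell of its next probe. It can be computed from $A_j$. Call $y\in Q_j$ \emph{linked} if there is a $g$ with $m_j\le g\le L$, $\tau^g(y)\in Q_j$ and $\nxt(\tau^g(y))=\nxt(y)\notin A_0$.

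Apply~\eqref{eq:cover} to the set $Y$ of linked elements, with $m=m_j$. Give the decoder $j$, $A_j$ and $Y'$. For each $y\in Y'$, also give it $g$ and the index of $\tau^g(y)$ among the at most $\ell^2$ queries in $Q_j$ with the same next cell. Since $|Y'|\le n/\sqrt\ell$, everything except $A_j$ takes $\fO(n\lg\ell/\sqrt\ell)=o(n/t^2)$ bits. The decoder learns $\tau$ on $m_j|Y'|$ elements. By the choice of $F$, $m_j|Y'|=\fO(\gamma n/t^2)+o(n/t^2)$. For small $\gamma$, at most a fraction $1/(64t^2)$ of all $m_j$-windows therefore contains a linked element.

\paragraph{Publishing more cells.}
The $m_{j+1}$-window of $x$ contains the $m_j$-windows of $\tau^{2am_j}(x)$ for $0\le a<\Lambda$. Let $\theta=1/(4t)$. By Markov's inequality, more than $(1-\theta)\Lambda$ of these subwindows miss $Q_j$ for at most a fraction $u_j/(1-\theta)\le u_j+\theta$ of all $x$. Likewise, more than $\theta\Lambda/2$ of them contain a linked element for at most a fraction $1/(8t)$.

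For every other $x$, we can choose unlinked elements of $Q_j$ from at least $\theta\Lambda/2$ different subwindows. Their distances along $\tau$ lie between $m_j$ and $L$. So either one of their next cells is in $A_0$, or these cells are all distinct. Add every cell to $A_j$ independently with probability $p$. The resulting set misses all these next cells with probability at most $(1-p)^{\theta\Lambda/2}\le1/(16t)$. By Markov's inequality, some outcome $A_{j+1}$ adds at most $2pS$ cells and fails for at most a fraction $1/(8t)$ of all $x$. Thus $u_{j+1}\le u_j+1/(2t)$.

Finally, $u_t\le1/2$. From $A_t$ alone the decoder computes $\tau^L(y)$ for all $y\in Q_t$. By~\eqref{eq:cover} with $Y=Q_t$ and $m=m_t$, it learns $\tau$ on at least $n/7$ elements. For small $\gamma$ this contradicts the choice of $F$. \qed

\section{Lower bound for succinct representations}\label{sec:succ}

We prove Theorem~\ref{thm:succ}. Put
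\[
t'=t+2,\qquad D=100t',\qquad d=3D,\qquad\delta=(20dt')^{-2}.
\]
We then choose a prime $q\ge2D$ that is large in terms of $t$, and an integer $K$ that is large in terms of $t$ and $q$. Let $m=2q+2$ and $T=mK$. The notation $o(n)$ refers to $n\to\infty$ with all these parameters fixed.

\paragraph{Frames and labels.}
A \emph{frame} is a simple bipartite graph on ordered \emph{column vertices} and ordered \emph{row vertices}. Each side is split into $d$ consecutive \emph{bands}. The edges between column band $a$ and row band $b$ must form an order-preserving matching. They have \emph{kind} $\lfloor((b-a)\bmod d)/D\rfloor\in\{0,1,2\}$. A vertex of degree $d$ thus has $D$ edges of each kind.

A \emph{labelling} $x$ gives each edge $e$ a word $x_e\in\mathbb F_q^q$, subject to the following checks. Fix a Reed--Solomon code of length $2D$ and dimension $D$. Consider a column vertex of degree $d$ and a coordinate $j$. The symbols $x_e(j)$ on its edges of kind $0$, followed by those on its edges of kind $1$, must form a codeword. Within each kind, edges are ordered by their other endpoints. At row vertices of degree $d$ we require the same for kinds $0$ and $2$. Any $D$ symbols of a codeword can be chosen freely and determine the others. In particular, the labels of kind $0$ are free.

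\paragraph{Hosts.}
Identify $\mathbb F_q$ with $[q]$. The \emph{skeleton} $\sigma_e$ of an edge is the permutation of size $m$ with the relative order of
\[
x_e(1),\dots,x_e(q),\ \mathrm{kind}(e),\ 0,1,\dots,q-1,\ -1,
\]
where equal letters count as increasing. It ends in its minimum, so it is connected. Let $V_e$ be the set of its values at positions $q+2,\dots,2q+1$. For $j\le q+1$, the $j$-th letter equals the number of elements of $V_e$ below $\sigma_e(j)$. Hence $\sigma_e$ determines the label and the kind of $e$.

A \emph{tile} for $e$ is an inflation of $\sigma_e$ by $m$ arbitrary permutations of size $K$. A \emph{host} is obtained from a labelled frame as follows. In order, give each column vertex $v$ an interval of $T\deg(v)$ positions, and each row vertex $v$ an interval of $T\deg(v)$ values. Split each interval arbitrarily into sets of size $T$, one for each incident edge. Place a tile for $e$ on the positions and values assigned to $e$.

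Let $\Pi_R$ be the set of connected permutations of size at most $R$ that are contained in no host. The class $\Av(\Pi_R)$ is sum-closed and contains all hosts. Put
\[
\Gamma=m\lg K!+2T\lg d-\tfrac{d-1}{d}\lg K .
\]

\begin{lemma}[Counting]\label{lem:count}
If $q$, then $K$, and then $R$ are chosen large enough, $\Pi=\Pi_R$ satisfies
\[
T\lg s_\Pi\le\Gamma+\tfrac13q\lg q+2m+1 .
\]
\end{lemma}

The proof is in \S\,\ref{sec:count}. We also need frames without small dense subgraphs. We obtain them from an orderable group, an idea used for related purposes in~\cite{GHS,BGTT}.

\begin{lemma}\label{lem:frame}
For large $n$ there is a frame with $E$ edges, where $n/T-o(n)\le E\le n/T$, in which all but $o(n)$ vertices have degree $d$, and any $\nu\le\lg^3n$ vertices span at most $2\nu$ edges.
\end{lemma}
\begin{proof}
Let $U=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\\xi&1\end{smallmatrix}\right)$ over $\mathbb Z[\xi]$. By Sanov's theorem~\cite{San} they freely generate a free group at $\xi=2$, and hence also over $\mathbb Z[\xi]$. Choose $d^2$ different conjugates $U^iVU^{-i}$ and call them $A_{ab}$. They satisfy no non-trivial relation. They and their inverses have degree at most $3$ and equal $I$ modulo $\xi$.

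Let $k=\lfloor(\lg n)^{1/3}\rfloor$. Let $\Phi$ be the set of matrices $X=I+\sum_{0<i<k}X_i\xi^i$ modulo $\xi^k$, where $X_i$ has integer entries of absolute value at most $k^{3i}$. Then $|\Phi|=2^{\fO(k^2\lg k)}=n^{o(1)}$. Order $\Phi$ lexicographically by $(X_1,X_2,\dots)$. Left multiplication by $A_{ab}$ adds to $X_i$ a matrix that depends only on $X_1,\dots,X_{i-1}$ and has entries $\fO_t(k^{3i-3})$. So it preserves the order, and it maps all but a fraction $\fO_t(k^{-2})$ of $\Phi$ into $\Phi$.

Let every band be a copy of $\Phi$. Join $X$ in column band $a$ to $A_{ab}X$ in row band $b$ whenever $A_{ab}X\in\Phi$. A cycle of length $g$ gives a reduced word $W$ of length $g$ with $WX=X$, so $W\equiv I\pmod{\xi^k}$. Since $W\ne I$ has degree at most $3g$, we get $g\ge k/3$. Take as many copies of this frame as fit, one after another within each band.

A graph with $\nu$ vertices and more than $2\nu$ edges has a subgraph of minimum degree $3$, and so a cycle of length $\fO(\lg\nu)$. For $\nu\le\lg^3n$ this is shorter than $k/3$.
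\end{proof}

\paragraph{The hard inputs.}
Fix this frame. Call the splitting of the interval of $v$ \emph{balanced} if each prefix, of any length $p$, gives each incident edge $p/\deg(v)\pm K/20$ elements. For large $K$, at least half of all splittings are balanced, by Hoeffding's inequality and a union bound. Let $\Omega$ be the set of all choices of parts for the tiles and of balanced splittings. A vertex of degree $d$ has $(dT)!/(T!)^d=\Theta_t(d^{dT}T^{-(d-1)/2})$ splittings, and there are $2E/d-o(n)$ such vertices. Hence
\begin{equation}\label{eq:omega}
\lg|\Omega|\ge E\,(\Gamma-\fO_t(\lg q))-o(n).
\end{equation}

Choose a labelling $x$ and an $\omega\in\Omega$ uniformly and independently. The input $\tau\in\Av_n(\Pi)$ is the direct sum of the resulting host and an identity permutation. The coordinates of a point identify a column vertex and a row vertex, and hence its tile. So $\tau$ determines $(x,\omega)$.

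Take a data structure with $t$ probes and $w$-bit cells. We may assume that it has $\fO(n)$ bits. Append the sets $V_e$ to it at fixed addresses, using $m$ bits each. Let the extended memory have $S$ cells.

\paragraph{Certificates.}
A \emph{digit} is a pair $(e,j)$ with $1\le j\le q$, and its value is $x_e(j)$. There are $N=qE$ digits. Fix an input and a digit $(e,j)$. The $j$-th part of the tile of $e$ has a point whose horizontal and vertical ranks within the part both lie between $K/5$ and $4K/5$. Let $i$ be its position.

In any other hard input with the same value $\tau(i)$, this point also belongs to the tile of $e$. By balance, its ranks within the tile differ from the original ones by at most $K/10$. So the other input has the same $\sigma_e(j)$. The \emph{certificate} of $(e,j)$ consists of the cells probed by the query $\tau(i)$ and the at most two cells that hold $V_e$. It has at most $t'$ cells, and every hard input that agrees on these cells has the same $x_e(j)$.

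\paragraph{Erasing cells.}
Let $J$ contain every cell independently with probability $\delta$. Let $Y$ consist of $J$ and the contents of the cells outside $J$. Clearly $\Ent(Y\mid J)\le(1-\delta)Sw$. Given $x$, the whole memory has entropy $\lg|\Omega|$. Shearer's inequality, which here is just the chain rule applied cell by cell, gives $\Ent(Y\mid J,x)\ge(1-\delta)\lg|\Omega|$. Subtracting the two bounds,
\begin{equation}\label{eq:shearer}
\Ent(x)-\Ent(x\mid Y)\le(1-\delta)(Sw-\lg|\Omega|).
\end{equation}
The labels of kind $0$ are free, so $\Ent(x)\ge\frac13N\lg q-o(n)$. It remains to bound $\Ent(x\mid Y)$.

Call a cell \emph{popular} if it lies in more than $\lg^3n$ certificates. The list $Y'$ of addresses and contents of the popular cells has $o(n)$ bits. Call a digit \emph{unknown} if $(Y,Y')$ does not determine its value. The certificate of an unknown digit contains an unpopular cell of $J$.

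Call an edge \emph{inner} if it has kind $0$ and both its endpoints have degree $d$. The labelling is determined by the labels of the inner edges and of $o(n)$ further edges. If $e$ is inner and $(e,j)$ is unknown, then each endpoint of $e$ has more than $D$ edges $f$ with $(f,j)$ unknown. Otherwise $D$ known symbols would determine the codeword.

Fix the input. For an unpopular cell $C$, let $F_{C,j}$ be the set of edges $f$ such that $C$ is in the certificate of $(f,j)$. These sets have total size at most $t'N$. Call an edge of $F_{C,j}$ \emph{crowded} if both its endpoints meet more than $D$ edges of $F_{C,j}$. There are at most $2|F_{C,j}|/D$ such endpoints. By Lemma~\ref{lem:frame}, at most $4|F_{C,j}|/D$ edges are crowded.

For an inner edge $e$, consider the certificates of the digits $(f,j)$ with $f$ meeting $e$. Together they have at most $2dt'$ cells. Suppose that $(e,j)$ is unknown. Then either $J$ contains two of these cells, or it contains a single one, $C$, which is unpopular, and $e$ is crowded in $F_{C,j}$. The expected number of unknown digits on inner edges is therefore at most
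\[
(2dt'\delta)^2N+\delta\cdot4t'N/D=\delta N/20 .
\]
Hence $\Ent(x\mid Y)\le\frac{\delta}{20}N\lg q+o(n)$, and~\eqref{eq:shearer} gives
\[
Sw\ge\lg|\Omega|+\left(\tfrac13+\tfrac\delta4\right)N\lg q-o(n).
\]

Now subtract the $mE$ appended bits, and apply~\eqref{eq:omega} and Lemma~\ref{lem:count}. The original data structure has at least
\[
n\lg s_\Pi+E\left(\tfrac\delta4\,q\lg q-\fO_t(q)\right)-o(n)
\]
bits. The number $\delta$ and the hidden constant depend only on $t$. So for large $q$ the bracket is at least $2$, and the theorem holds with $\varepsilon=1/T$. \qed

\section{Proof of the clustering lemma}\label{sec:cluster}

Fix a level $j\le\lambda$. Form a directed graph on the $N_j$ intervals of this level, with an arc from $u$ to $v$ whenever $\tau$ maps an element of $u$ into $v$. It has $M_j$ arcs. Let $\deg(x)$ be the out-degree of the interval that contains $x$. Then $\sum_x\deg(x)\le2^jM_j\le2cn$.

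Call $i\in X$ \emph{wild} if $\prod_{a<k}\deg(\tau^a(i))>2^{j/2}$. By the inequality of arithmetic and geometric means, a wild $i$ has $\sum_{a<k}\deg(\tau^a(i))>k2^{j/(2k)}$. Since $X$ is $k$-spaced, at most $\frac nk\cdot2c\,2^{-j/(2k)}$ elements are wild.

If $i$ is not wild, the intervals of $i,\tau(i),\dots,\tau^k(i)$ form a walk that a simple random walk from the same start follows with probability at least $2^{-j/2}$. So each interval starts at most $2^{j/2}$ such walks. The corresponding points of $P$ therefore occupy at most $2^{j/2}N_j\le2n2^{-j/2}$ cells of level $j$.

A point with $\lev(p)>j$ lies in a $j$-cell with fewer than $\lambda^2$ points. As $|P|\le n/k$, we obtain
\[
\#\{p:\lev(p)>j\}\le\frac nk\Big(\min\big(1,2c\,2^{-j/(2k)}\big)+\min\big(1,2k\lambda^22^{-j/2}\big)\Big).
\]
For $A,u\ge1$ we have $\sum_{j\ge0}\min(1,A2^{-j/u})=\fO(u\lg(2A))$. Summing over $j$ gives
\[
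\sum_p\lev(p)=\frac nk\,\fO(kh+\lg(k\lambda))=\fO\Big(nh+\frac nk\lg\lambda\Big).\tag*{\qed}
\]

\section{Proof of the counting lemma}\label{sec:count}

Let $r=(d+1)(T+1)$. Let $\cK$ be the class of permutations contained in some host. Let $\cD$ be the class of permutations all of whose patterns of size at most $(2d-1)r$ lie in $\cK$. We first count $\cD$ and $\cK$, and then return to $\Av(\Pi)$. In this section $\fO(1)$ may depend on $t$, $q$ and $K$.

An \emph{embedding} of a set of points is a map into a host that preserves both coordinate orders. A host has $2d-2$ lines between its bands. Its points in one column band and one row band form a direct sum of tiles. Hence:
\begin{itemize}
\item[$(*)$] A connected set within one column band and one row band lies in a single tile. In particular, it has at most $T$ points.
\end{itemize}

\paragraph{Slabs.}
Let $\tau\in\cD$ have size $n$. We cut both axes into $\fO(1)$ intervals, called \emph{slabs}, so that every set of at most $r$ points has a \emph{faithful} embedding. This means that points in a common slab are mapped into a common band. The argument resembles Vatter's griddability criterion~\cite{Vat}. It uses a theorem of Alon~\cite{Alon}: if a finite family consists of unions of at most $k$ intervals of a line, and at most $\nu$ members are pairwise disjoint, then $2k^2\nu$ points meet all members.

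Arrange on one line the gaps between consecutive positions and the gaps between consecutive values. A \emph{span} of a point set $P$ is the interval of gaps between two of its points on one axis. An \emph{obstruction} is a union of at most $2r$ spans of a set $P$ with $|P|\le r$, such that every embedding of $P$ maps the two end points of one of these spans into different bands.

No $2d-1$ obstructions are pairwise disjoint. Otherwise we could embed the union of their point sets, and each obstruction would need its own line between bands. So $\fO(1)$ gaps meet all obstructions, and we cut there. For any $P$ with $|P|\le r$, the spans of its intersections with the slabs contain no cut. Their union is thus not an obstruction, which means that $P$ has a faithful embedding. A \emph{box} is the intersection of a vertical and a horizontal slab.

\paragraph{Pieces and colours.}
A vertical slab cannot have $T+1$ disjoint intervals that all contain points of the same $d+1$ boxes. Otherwise pick one point for each interval and box, and embed these $r$ points faithfully. Two of the boxes go into the same row band. The first point of the upper box forms inversions with the last $T$ points of the lower box, which contradicts $(*)$.

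Cut the slab greedily into minimal intervals with points from $d+1$ boxes, plus a remainder. There are $\fO(1)$ of these intervals. Splitting off the last point of each, we get $\fO(1)$ \emph{pieces}, each with points from at most $d$ boxes. In each piece, number these boxes. This gives every point a \emph{column colour} in $[d]$. Horizontal slabs give \emph{row colours} in the same way.

\paragraph{Blocks and clusters.}
A \emph{block} is a connected component of a box. A block with more than $T$ points would have a connected subset of $T+1$ points, contradicting $(*)$. So each block embeds into a tile. It is therefore an inflation of a permutation of size at most $m$, its \emph{skeleton}, by non-empty parts of size at most $K$. We fix one such representation for each block. A part is \emph{big} if it has more than $K-K/(4dm)$ points.

Join two blocks if their horizontal extents overlap, and call the resulting components \emph{column clusters}. Each of them fills an interval of positions. A faithful embedding maps overlapping blocks into the interval of one column vertex. Hence a cluster has at most $dT$ points, since otherwise some joined family of its blocks would have between $dT+1$ and $(d+1)T$ points. It follows that a cluster has at most $dm$ big parts. \emph{Row clusters} are defined symmetrically.

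A cluster is \emph{irregular} if it does not lie within one piece. There are $\fO(1)$ irregular clusters. Any other cluster is \emph{full} if it has $dm$ big parts, and \emph{deficient} if it has at least one but fewer than $dm$.

We claim that a full column cluster consists of $d$ blocks whose skeletons, from bottom to top, are those at a column vertex of degree $d$ in some labelled frame. Embed the cluster faithfully. It has more than $dT-K/4$ points, so its vertex has degree $d$ and it meets every part of all $d$ tiles. It has points in at most $d$ boxes, and each box goes into a single tile. So boxes and tiles correspond bijectively. The preimage of the tile of $e$ is an inflation of $\sigma_e$, hence connected, hence a single block. This block has more than $T-K/4$ points. Any representation of it therefore has exactly $m$ parts, and its point of horizontal rank $(j-1)K+1$ lies in the $j$-th part. So its fixed skeleton is $\sigma_e$, as claimed. The same argument applies to full row clusters.

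Thus a full cluster has $D$ blocks of each kind, and all their parts are big. The skeletons of kind $0$ determine those of kind $1$ in a full column cluster, and those of kind $2$ in a full row cluster. Call a block \emph{good} if its column cluster is full and all $d$ blocks of that cluster lie in full row clusters. Call it \emph{bad} otherwise. Exactly a third of the good blocks have kind $0$.

\paragraph{Shapes.}
Let $Q=q^q$. The \emph{shape} of $\tau$ consists of the following data.
\begin{enumerate}[(i)]
\item List the blocks by their leftmost points. For each, record the column colour of that point and whether the block starts a new column cluster. Do the same with lowest points, row colours and row clusters.
\item A header of $\fO(\lg n)$ bits. It gives the slabs, the pieces, the numberings of the boxes, the number of list entries in each piece, and the irregular clusters.
\item For each block, whether it is good. For a bad block, its skeleton and which of its parts are big. For a good block, its kind, and its label if the kind is $0$.
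\end{enumerate}
The blocks of a box appear in the same order in both lists. So (i) and (ii) determine the box and the two clusters of every block. By the claim, (iii) then determines all skeletons. The number of shapes with $g$ good and $b$ bad blocks is at most
\begin{equation}\label{eq:shapes}
n^{\fO(1)}\,(24d^2Q^{1/3})^g\,C^b,
\end{equation}
where $C$ denotes a constant that depends only on $t$ and $q$.

The permutation $\tau$ is determined by its shape, the contents of its parts, and the sequence of colours along each cluster. Indeed, these give the pattern of every box, and the box of every position and of every value.

\paragraph{Weights.}
Put
\[
\kappa=K^{(d-1)/(2dm)},\qquad\varphi=\frac{\kappa^2}{4Q^{1/(3m)}},\qquad z=(\varphi/K!)^{1/K},\qquad y=z/d^2 .
\]
Then $T\lg(1/y)=\Gamma+\frac13q\lg q+2m$. We bound the sum of $y^{|\tau|}$ over all $\tau$ of a given shape. To this end, give each part of size $k$ the weight $z^k$, and each cluster with $\nu$ points the weight $d^{-\nu}$.

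First fix the contents of the parts and sum over the colour sequences. Every cluster contributes at most $1$. In a full or deficient cluster, $\nu\ge K/2$ and the number of occurrences of each colour is prescribed. Its colour sequences are then counted by a multinomial coefficient, so it contributes at most $C_dK^{-(d-1)/2}=C_d\kappa^{-dm}$. Here $C_d\ge1$ depends only on $d$.

Next sum over the contents. As $K\to\infty$ we have $z=(\mathrm e+o(1))/K$. The term $k!z^k$ equals $\varphi$ at $k=K$, and it at least doubles in each step from $k=3K/4$ on. So a big part contributes at most $2\varphi$. The sequence $k!z^k$ is log-convex, so on the range $2\le k\le K-K/(4dm)$ it is largest at one of the ends. At both ends it is at most a constant times $K^{-2}$. Hence a part that is not big contributes at most $C/K$.

Move a factor $\kappa$ from every big part to each of its two clusters. The total weight of the shape is then at most the product of
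\begin{itemize}
\item $(2Q^{1/(3m)})^{-1}$ for each big part, and $C/K$ for each other part;
\item $C_d$ for each full cluster, and $C_d/\kappa$ for each deficient or irregular cluster;
\item one further factor $\fO(1)$, which corrects for the irregular clusters.
\end{itemize}
For large $K$, both $C/K$ and $C_d/\kappa$ are below $1$. Charge the factor of each full cluster to one of its blocks. A good block then has weight at most $C_d^22^{-m}Q^{-1/3}$.

A bad block without a big part has a factor $C/K$. Consider a bad block with a big part. Its column cluster is deficient or irregular, or it is full and shares a block with a deficient or irregular row cluster. In this way, each deficient or irregular cluster is responsible for at most $d^2m$ bad blocks, and we share its factor among them. So every bad block has weight at most
\[
C_d^2\max\Big(C/K,\ (C_d/\kappa)^{1/(d^2m)}\Big),
\]
which tends to $0$ as $K\to\infty$.

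Choose $q$ so large that $24d^2C_d^22^{-m}\le1/(8d^2)$. Then choose $K$ so large that $C$ times the weight of a bad block is also at most $1/(8d^2)$. By~\eqref{eq:shapes}, the set $\cD_n$ of members of $\cD$ of size $n$ satisfies
\begin{equation}\label{eq:D}
|\cD_n|\,y^n\le n^{\fO(1)}\sum_{g,b\ge0}(8d^2)^{-g-b}=n^{\fO(1)} .
\end{equation}

For $\tau\in\cK$ we can do better. Take the bands of one embedding as the slabs, let each slab be a single piece, and use band numbers as colours. No cluster is irregular. The header can be replaced by the slab of each list entry, which costs a factor $d^2$ per block. Summing over all non-empty $\tau\in\cK$,
\begin{equation}\label{eq:K}
\sum_{\tau\in\cK}y^{|\tau|}\le\sum_{g+b\ge1}8^{-g-b}<\tfrac12 .
\end{equation}

\paragraph{From $\cD$ to $\Av(\Pi)$.}
Let $y'=2^{-1/T}y$. By~\eqref{eq:D} there is an $n_0$ with $\sum_{n>n_0}|\cD_n|(y')^n<\frac12$. Put $L=(2d-1)(T+2)$ and take $R\ge\max(n_0,(2d-1)rL)$.

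Let $\tau\in\Av(\Pi_R)$ be connected. Suppose that its inversion graph has an induced path on $L$ vertices. This path is connected and has at most $R$ points, so it embeds into a host. Deleting every $(T+2)$-th vertex leaves a direct sum of $2d-1$ connected sets of $T+1$ points each. One of them is cut by no line between bands, which contradicts $(*)$.

So any two points of $\tau$ are joined by a path with fewer than $L$ vertices. Any $(2d-1)r$ points therefore lie in a connected set of at most $R$ points, and this set embeds into a host. Hence $\tau\in\cD$. If $|\tau|\le n_0$, then even $\tau\in\cK$.

By~\eqref{eq:K} and the choice of $n_0$, the sum of $(y')^{|\tau|}$ over all connected $\tau\in\Av(\Pi_R)$ is less than $1$. Every member of the class is a direct sum of connected members, so $\sum_n|\Av_n(\Pi_R)|(y')^n$ converges. Thus $s_{\Pi_R}\le1/y'$, which is the bound of Lemma~\ref{lem:count}. \qed

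\small
\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. Piercing $d$-intervals. \emph{Discrete Comput. Geom.} 19, 1998.
\bibitem{Arr} R.~Arratia. On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern. \emph{Electron. J. Combin.} 6, 1999.
\bibitem{BCGNN} J.~Barbay, F.~Claude, T.~Gagie, G.~Navarro, Y.~Nekrich. Efficient fully-compressed sequence representations. \emph{Algorithmica} 69, 2014.
\bibitem{BN} J.~Barbay, G.~Navarro. Compressed representations of permutations, and applications. STACS 2009.
\bibitem{BGTT} \'E.~Bonnet, C.~Geniet, R.~Tessera, S.~Thomass\'e. Twin-width VII: groups. arXiv:2204.12330.
\bibitem{CJKS} S.~Chakraborty, S.~Jo, G.~Kim, K.~Sadakane. Succinct data structures for Baxter permutation and related families. ISAAC 2024.
\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl, J.~Shearer. Some intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory Ser. A} 43, 1986.
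\bibitem{Cib} J.~Cibulka. On constants in the F\"uredi--Hajnal and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 116, 2009.
\bibitem{GM} A.~G\'al, P.~B.~Miltersen. The cell probe complexity of succinct data structures. \emph{Theoret. Comput. Sci.} 379, 2007.
\bibitem{GHS} M.~G\"o\"os, J.~Hirvonen, J.~Suomela. Lower bounds for local approximation. \emph{J. ACM} 60, 2013.
\bibitem{GL} A.~Gr{\o}nlund, K.~G.~Larsen. Towards tight lower bounds for range reporting on the RAM. ICALP 2016.
\bibitem{GV} R.~Grossi, J.~S.~Vitter. Compressed suffix arrays and suffix trees with applications to text indexing and string matching. \emph{SIAM J. Comput.} 35, 2005.
\bibitem{HRR} I.~van der Hoog, E.~Rotenberg, D.~Rutschmann. Adaptive sorting, also in the BST model. arXiv:2610.15828.
\bibitem{KK} D.~Kempa, T.~Kociumaka. Cell-probe lower bounds and complexity-preserving reductions for suffix array queries. arXiv:2608.19172.
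\bibitem{Kla} M.~Klazar. The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture. FPSAC 2000.
\bibitem{KO} L.~Kozma, M.~Opler. Compact representations of pattern-avoiding permutations. arXiv:2510.20382.
\bibitem{MT} A.~Marcus, G.~Tardos. Excluded permutation matrices and the Stanley--Wilf conjecture. \emph{J. Combin. Theory Ser. A} 107, 2004.
\bibitem{MRRR} J.~I.~Munro, R.~Raman, V.~Raman, S.~S.~Rao. Succinct representations of permutations and functions. \emph{Theoret. Comput. Sci.} 438, 2012.
\bibitem{Nav} G.~Navarro. \emph{Compact Data Structures}. Cambridge University Press, 2016.
\bibitem{PTW} R.~Panigrahy, K.~Talwar, U.~Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
\bibitem{PV} M.~P\u{a}tra\c{s}cu, E.~Viola. Cell-probe lower bounds for succinct partial sums. SODA 2010.
\bibitem{Rao} S.~S.~Rao. Time-space trade-offs for compressed suffix arrays. \emph{Inform. Process. Lett.} 82, 2002.
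\bibitem{San} I.~N.~Sanov. A property of a representation of a free group. \emph{Dokl. Akad. Nauk SSSR} 57, 1947.
\bibitem{Tan} R.~M.~Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inform. Theory} 27, 1981.
\bibitem{Vat} V.~Vatter. Small permutation classes. \emph{Proc. London Math. Soc.} 103, 2011.
\end{thebibliography}
\end{document}
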